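\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^1}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Optimal Michell trusses in the plane]{On the existence of optimal Michell trusses in the plane\\ and the curvature of their bars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Michell's problem asks for the lightest frame that carries a given system of forces. Its relaxation is solved by a matrix-valued measure. Bouchitt\'e, Gangbo and Seppecher proposed to look for a solution that is a superposition of curved bars, and left its existence open. We prove existence in the plane for every finite system of forces and, more generally, for every load whose support has zero length. The bars are of class $C^{1,1}$, and their curvature is at most the reciprocal of the distance to the load. For arbitrary measures as loads existence fails. The proof starts from the renormalized regularity method developed for limiting strain models.
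\end{abstract}

\maketitle

\section{Setting of the problem}

\subsection{Introduction}
A basic problem of structural optimization, going back to Michell~\cite{Mi}, is to carry given forces by bars in tension and in compression with as little material as possible. Even for three forces the infimum need not be attained by finitely many bars: minimizing frames become finer and finer, and approach two orthogonal families of curves. Such families can be seen in the known explicit solutions. The direct method, however, produces only a symmetric matrix-valued measure, with no information on whether it is made of bars. The purpose of this paper is to show that in the plane an optimal frame made of regular curved bars exists, and to bound their curvature.

\subsection{Formulation of the problem}
Let $\Gamma$ be the set of $C^{1,1}$ arcs $\gamma\colon[0,L]\to\R^2$ parametrized by arc length, with $0<L=L(\gamma)<\infty$. A bar along $\gamma$ with unit tension has the stress $\sigma_\gamma$ given by
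\[
\langle\sigma_\gamma,\Phi\rangle=\int_0^L\Phi(\gamma)\gamma'\cdot\gamma'\dd s\qquad\text{for }\Phi\in C_0(\R^2;\R^{2\times2}_{sym}).
\]
Following~\cite{BGS}, we describe a frame by measures on curves.

\begin{Definition}
A \emph{truss} is a pair $(\Pi^+,\Pi^-)$ of nonnegative $\sigma$-finite Borel measures on $\Gamma$ with finite \emph{volume} $\int L\dd(\Pi^++\Pi^-)$. It \emph{carries} the load $F$ if the measures $\sigma^\pm=\int\sigma_\gamma\dd\Pi^\pm(\gamma)$ satisfy
\begin{equation}\label{equil}
-\diver(\sigma^+-\sigma^-)=F\qquad\text{in }\mathcal D'(\R^2).
\end{equation}
\end{Definition}

The problem is to find a truss of least volume that carries $F$.

\subsection{Notation}
Points are denoted by $z$, $P$, $Q$, and $(x,y)$ stands for positively oriented Cartesian coordinates. The rotation by $\pi/2$ is $J$. We write $v=(\cos\theta,\sin\theta)$ for points of $\Sp$. Along an arc, $t=\gamma'$ is the tangent, $n=Jt$ the normal, $\theta$ the angle of $t$ and $\kappa=\theta'$ the curvature. The \emph{total curvature} is $\int|\kappa|\dd s$. The strain is $e(u)=\frac12(\nabla u+\nabla u^T)$, and $|e(u)|$ is its operator norm. A subscript $\tau>0$ denotes convolution with the heat kernel at time $\tau$. The positive and negative parts of a function or measure $\nu$ are $\nu_+$ and $\nu_-$.

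\subsection{Assumptions on the data}
Throughout,
\begin{gather}
F\ne0\text{ is a finite $\R^2$-valued measure with compact support }K,\tag{D1}\label{D1}\\
\langle F,\varrho\rangle=0\text{ for every rigid motion }\varrho(z)=z_0+\omega Jz.\tag{D2}\label{D2}
\end{gather}
We put $U=\R^2\setminus K$.

\subsection{On the concept of a solution and earlier work}
Call $(\sigma^+,\sigma^-)$ an \emph{admissible pair} if $\sigma^\pm$ are finite measures with positive semidefinite values that satisfy~\eqref{equil}, and write $\sigma=\sigma^+-\sigma^-$. The relaxed Michell problem is
\[
M(F)=\inf\Big\{\int\dd\tr(\sigma^++\sigma^-)\colon(\sigma^+,\sigma^-)\text{ admissible}\Big\}.
\]
A minimizer is called an \emph{optimal pair}. Every truss carrying $F$ has volume at least $M(F)$. We call it \emph{optimal} if equality holds. The following duality is well known, see~\cite{SK,BGS}; the form needed here is proved in Appendix~\ref{AppB}.

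\begin{Lemma}\label{dual}
Optimal pairs exist. There is a continuous $u\colon\R^2\to\R^2$ with $|e(u)|\le1$ a.e.\ and $\langle F,u\rangle=M(F)$ such that, for every admissible pair,
\begin{equation}\label{almost}
\int e(u_\tau):\dd\sigma\ge M(F)-C\sqrt\tau\qquad\text{for all }\tau>0.
\end{equation}
\end{Lemma}

We fix such a displacement $u$. If $u$ and $\sigma$ are smooth and both tension and compression are present, the principal lines of $e(u)$ form a Hencky--Prandtl net. This is the source of the explicit solutions, see~\cite{He,SK,LSG}. The relaxed problem has been derived from shape optimization in~\cite{Ol,BIR}, where the stress is a general measure. The work closest to ours is that of Bouchitt\'e, Gangbo and Seppecher~\cite{BGS}. They introduced the formulation by measures on curves (lines of principal action), derived optimality conditions and treated an example. They left open whether the minimum is attained; see also the discussion in~\cite{BB}, where an analogous question is solved for Hessians in place of strains. For finitely many forces that can be carried by tension alone, straight bars between the loaded points suffice~\cite{BMMS}. We are not aware of an existence result for general finite systems of forces. For these our result reads as follows.

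\begin{Theorem}\label{T0}
Let $F=\sum_{i=1}^NF_i\delta_{z_i}$ be a balanced system of forces in $\R^2$. Then an optimal truss exists, and almost every bar $\gamma$ of it satisfies
\[
|\kappa(s)|\le\frac1{\min_i|\gamma(s)-z_i|}\qquad\text{for a.e. }s.
\]
\end{Theorem}

The right-hand side is the curvature of the arcs in a circular fan centred at the nearest loaded point, the pattern that occurs in Michell's own examples.

\begin{Remark}
The starting point is the \emph{renormalized regularity} method of Beck, Bul\'\i\v{c}ek, M\'alek and S\"uli~\cite{BBMS}, devised for models with bounded strain and merely integrable stress. They test the equilibrium equation with a localized Laplacian of the displacement, which bounds the derivatives of the strain with a weight of the size of the stress. Since the stress is aligned with the strain, this bound allows them to multiply the equation by nonlinear functions of the solution. We use both steps. Their theorem does not apply, because here the stress--strain relation is multivalued and the stress is not a scalar multiple of the strain. The alignment is replaced by the matrix identity $e(u)\sigma=\sigma^++\sigma^-$, and renormalization is used to separate tension from compression, not to remove a singular part.

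We also use Smirnov's decomposition theorem~\cite{Sm} and the classical star--mesh transformation, in the spirit of~\cite{BMMS}. Our curvature bound is a nonsmooth counterpart of Hencky's second theorem, by which the radius of curvature of one family of a smooth net changes at unit rate along the other~\cite{Hi}.
\end{Remark}

Section~\ref{S2} states the results in full. Section~\ref{S3} contains the counterexample and Section~\ref{S4} the existence proof. Auxiliary facts are collected in Appendix~\ref{AppA}.

\section{Statement of the main result}\label{S2}

The bars will be curves of the following kind.

\begin{Definition}
An arc $\gamma$ of class $W^{2,2}$, parametrized by arc length, is a \emph{tension line} (upper signs) or a \emph{compression line} (lower signs) if $u\circ\gamma$ is of class $C^1$ and
\[
(u\circ\gamma)'=\pm t+\omega n,\qquad\omega\mp2\theta\ \text{ is constant along }\gamma.
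\]
\end{Definition}

These notions do not depend on the orientation of $\gamma$. Replacing $(F,u)$ by $(-F,-u)$ exchanges them.

\begin{Theorem}\label{T1}
Let \eqref{D1} and \eqref{D2} hold. Then there are an optimal pair and $\sigma$-finite measures $\Pi^\pm$ on $\Gamma$ such that the restriction of $\sigma^\pm$ to $U$ equals $\int\sigma_\gamma\dd\Pi^\pm$. Moreover, $\Pi^+$-a.e.\ arc is a tension line, $\Pi^-$-a.e.\ arc is a compression line, and these arcs lie in $U$ and satisfy
\begin{equation}\label{curv}
|\kappa(s)|\le\frac1{\dist(\gamma(s),K)}\qquad\text{for a.e. }s.
\end{equation}
If $\mathcal H^1(K)=0$, then $(\Pi^+,\Pi^-)$ is an optimal truss carrying $F$.
\end{Theorem}

Theorem~\ref{T0} is a special case. By Lemma~\ref{kin}(iv) below, bars in tension cross bars in compression at right angles. The first step of the proof applies to all minimizers.

\begin{Theorem}\label{T2}
For every optimal pair, the distribution $G=\diver\sigma^+=\diver\sigma^-$ is a locally finite measure in $U$.
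\end{Theorem}

Some hypothesis on $K$ is needed in the last assertion of Theorem~\ref{T1}.

\begin{Theorem}\label{T3}
There is a load satisfying \eqref{D1} and \eqref{D2}, with $\mathcal H^1(K)<\infty$, for which no optimal truss exists, even if $C^1$ arcs are allowed.
\end{Theorem}

We make no claim about trusses in dimension three, and we do not assert that $\Pi^\pm$ have finite total mass or that the optimal truss is bounded.

\section{Nonexistence for general loads}\label{S3}

We prove Theorem~\ref{T3}. Let $Y$ be a convex Lipschitz function on $[0,1]$ whose graph $\mathcal G$ has a dense set of corners. Let $\sigma_0$ be the image of $(1,Y')\otimes(1,Y')\dd x$ under $x\mapsto(x,Y(x))$. Since $Y'$ is monotone and bounded, $F=-\diver\sigma_0$ is a balanced measure supported in $\mathcal G$.

By a cut-off argument, every admissible pair satisfies $\int e(\phi):\dd\sigma=\int e(\phi):\dd\sigma_0$ for all $C^1$ fields $\phi$ with bounded gradient. The choice $\phi(z)=z$ shows that $M(F)=\int\dd\tr\sigma_0$ and that an optimal pair has $\sigma^-=0$.

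Let $l$ be affine with $l\le0$ on $\mathcal G$. Take $\phi=h(l)\nabla l$, where $h\in C^1(\R)$ vanishes on $(-\infty,0]$ and $0<h'\le1$ on $(0,\infty)$. It follows that an optimal $\sigma$ satisfies $\sigma\nabla l=0$ on $\{l>0\}$. A point outside the convex hull of $\mathcal G$ lies in two such half-planes with independent normals. Hence $\sigma$ is supported in the convex hull, where $y\ge Y(x)$, and all smooth $\phi$ may be used.

The field $\phi=(x,0)$ gives $\int\dd\sigma_{11}=1$. The field $\phi=(xy-p(x),-x^2/2)$ has strain $(y-p'(x))e_1\otimes e_1$. Letting $p'\to Y$ uniformly, we get $\int(y-Y(x))\dd\sigma_{11}=0$. Thus $\sigma_{11}$ is nonzero and concentrated on $\mathcal G$. If $\sigma$ came from a truss of $C^1$ arcs, one of them would contain a subarc with $t_1\ne0$ that lies in $\mathcal G$. This is impossible, since the corners are dense.\qed

\section{Existence}\label{S4}

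\subsection{First estimates}
Put
\[
w^\pm(z)=z\mp u(z),\qquad B^\pm=e(w^\pm)=I\mp e(u).
\]
Then $0\le B^\pm\le2I$ and $B^++B^-=2I$. For $B=B^\pm$ and $v\in\Sp$ we have $|Bv|^2\le2Bv\cdot v\le4$. The heat kernel $H$ at time $\tau$ satisfies $\int|\nabla H|^pH^{1-p}=C_p\tau^{-p/2}$. H\"older's inequality with $p=2$ and $p=4$ therefore gives
\begin{equation}\label{kernel}
|(\nabla B_\tau)v|\le C\tau^{-1/2}(B_\tau v\cdot v)^{1/2},\qquad
|(\nabla B_\tau)v\cdot v|\le C\tau^{-1/2}(B_\tau v\cdot v)^{3/4}.
\end{equation}
For an optimal pair write $\sigma^\pm=A^\pm\tr\sigma^\pm$, and consider the nonnegative measure
\[
S_\tau=B^+_\tau:\sigma^++B^-_\tau:\sigma^-=\tr(\sigma^++\sigma^-)-e(u_\tau):\sigma.
\]
By~\eqref{almost}, $S_\tau(\R^2)\le C\sqrt\tau$. Diagonalizing $A^\pm$ and using~\eqref{kernel}, we obtain
\begin{equation}\label{align}
|B^\pm_\tau A^\pm|+\sqrt\tau\,|(\nabla B^\pm_\tau)A^\pm|\le C(B^\pm_\tau:A^\pm)^{1/2}.
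\end{equation}

\subsection{Uniform interior higher differentiability}
We show that for every optimal pair and every compact $N\subset U$,
\begin{equation}\label{slack}
S_\tau(N)\le C(N)\,\tau\qquad\text{for }0<\tau<1.
\end{equation}
By~\eqref{align}, this is a weighted $L^2$ bound for the derivatives of the strain. Let $0\le\varphi\in C_c^\infty(U)$ and $S(\tau)=\int\varphi^2\dd S_\tau$. As in~\cite{BBMS}, we test $\diver\sigma=0$ with $\varphi^2\Delta u_\tau$ and use $\Delta u_\tau=2\diver e(u_\tau)-\nabla\tr e(u_\tau)$. This gives
\[
S'(\tau)=-\int\varphi^2e(\Delta u_\tau):\dd\sigma
=\int\big(2\diver e(u_\tau)-\nabla\tr e(u_\tau)\big)\otimes\nabla\varphi^2:\dd\sigma.
\]
Testing with $\tr e(u_\tau)\nabla\varphi^2$ turns the trace term into $\int\tr e(u_\tau)\nabla^2\varphi^2:\dd\sigma$, which is bounded. By~\eqref{align}, the other term is at most $C(S/\tau)^{1/2}$. Hence $S'\le C+S/(4\tau)$, that is, $(\tau^{-1/4}S)'\le C\tau^{-1/4}$. Since $\tau^{-1/4}S\to0$ as $\tau\to0$, integration yields~\eqref{slack}.

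\begin{proof}[Proof of Theorem~\ref{T2}]
By~\eqref{align},
\[
\sigma^++\sigma^--e(u_\tau)\sigma=B_\tau^+\sigma^++B^-_\tau\sigma^-\to0\qquad\text{as }\tau\to0.
\]
In $U$ we have $\diver(e(u_\tau)\sigma)_i=\sum_{j,k}\partial_je_{ik}(u_\tau)\,\sigma_{kj}$. By~\eqref{align} and~\eqref{slack}, these measures are locally bounded uniformly in $\tau$. Thus $\diver(\sigma^++\sigma^-)=2G$ is a measure in $U$.
\end{proof}

\subsection{Selection of an optimal pair}
An optimal pair may contain irregular webs in which only tension, or only compression, is present. The next lemma removes them. A measure on $\R^2\times\Sp$ is called even if it is invariant under $v\mapsto-v$.

\begin{Lemma}\label{straight}
Let $\Sigma$ be a finite positive semidefinite measure on $\R^2$ whose divergence is a locally finite measure $G$ in $U$. Then there is an even measure $f\ge0$ on $\R^2\times\Sp$, of mass at most $\int\dd\tr\Sigma$, such that $\int_{\Sp}v\otimes v\dd f$ has the same divergence as $\Sigma$ in $\R^2$, and
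\begin{equation}\label{kinetic}
\Big|\int v\cdot\nabla_z\psi\dd f\Big|\le C\int\|\psi(z,\cdot)\|_{C^1(\Sp)}\dd|G|(z)\qquad\text{for all }\psi\in C^1_c(U\times\Sp),
\end{equation}
where $C$ is an absolute constant.
\end{Lemma}

\begin{proof}
\emph{Step 1.} Let $\Sigma$ consist of straight bars $[p,q]$ between finitely many nodes, with tensions $\mu_{pq}|q-p|$, where $\mu_{pq}=\mu_{qp}\ge0$. Its divergence is $\sum_pG_p\delta_p$, with $G_p=\sum_q\mu_{pq}(q-p)$. Its trace has mass $-\sum_pG_p\cdot p$. Among all nonnegative weights on the same nodes with the same vectors $G_p$, choose one minimizing $\sum\mu_{pq}$.

Suppose that $\sum_q\lambda_q(q-p)=0$ at some node $p$, with $0\le\lambda_q\le\mu_{pq}$ and $\lambda=\sum\lambda_q>0$. Subtract $\lambda_q$ from $\mu_{pq}$, and add $\lambda_q\lambda_{q'}/\lambda$ to $\mu_{qq'}$ for each pair $q\ne q'$. This preserves all nodal forces and lowers the sum of the weights by at least $\lambda/2$, a contradiction. By separation, the directions $t_{pq}$ of the bars issuing from $p$ therefore lie in a half circle $\{v\cdot n>0\}$.

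If $\chi\in C^1(\Sp)$ is odd, then $\chi(v)-\chi(Jn)\,v\cdot Jn$ vanishes at $\pm Jn$. On the half circle it is thus bounded by $C\|\chi\|_{C^1}\,v\cdot n$, and so
\[
\Big|\sum_q\mu_{pq}|q-p|\,\chi(t_{pq})\Big|\le C\|\chi\|_{C^1}|G_p|.
\]
Let $f$ be the sum over the bars of $\mu_{pq}|q-p|\,\mathcal H^1|_{[p,q]}\otimes\frac12(\delta_{t_{pq}}+\delta_{-t_{pq}})$. Then
\[
\int v\cdot\nabla_z\psi\dd f=-\sum_p\sum_q\mu_{pq}|q-p|\,\psi^{\rm odd}(p,t_{pq}),
\]
where $\psi^{\rm odd}$ is the odd part of $\psi$ in $v$. This proves~\eqref{kinetic}.

\emph{Step 2.} Let $\Sigma$ be smooth with compact support, and let $0\le\varphi\in C_c^\infty$ equal $1$ on $\spt\Sigma$. Every positive definite matrix lies in the interior of a cone spanned by three matrices $\xi\otimes\xi$ with $\xi\in\mathbb Z^2$. A partition of unity in the space of matrices thus gives a finite sum
\[
\Sigma+\eps\varphi I=\varphi(\Sigma+\eps I)=\sum_\xi c_\xi\,\xi\otimes\xi,\qquad 0\le c_\xi\in C^\infty_c.
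\]
For $p\in\delta\mathbb Z^2$, give the bar $[p,p+\delta\xi]$ the weight $c_\xi(p)$. The nodal forces are $G_p=\delta^2\diver(\Sigma+\eps\varphi I)(p)+O(\delta^3)$. Apply Step~1, let $\delta\to0$ and then $\eps\to0$, and take weak-$*$ limits of the measures $f$.

\emph{Step 3.} In general, cut $\Sigma$ off at infinity and mollify. On compact subsets of $U$ the modulus of the divergence is eventually at most the mollification of $|G|$. Another weak-$*$ limit completes the proof.
\end{proof}

Apply the lemma to both members of an optimal pair, obtaining $f^+$ and $f^-$. The pair $\int v\otimes v\dd f^\pm$ is again optimal and has the same $G$. \emph{From now on $\sigma^\pm$ denotes this pair.} For it, \eqref{slack} reads
\begin{equation}\label{slackf}
\int_{N\times\Sp}B^\pm_\tau v\cdot v\dd f^\pm\le C(N)\tau.
\end{equation}

\subsection{Renormalized equations of equilibrium}
Let $\mathcal R(z,v)=(z,Jv)$.

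\begin{Lemma}\label{renorm}
There are functions $\kappa^\pm\in L^2_{loc}(U\times\Sp;f^\pm)$, odd in $v$, such that
\begin{equation}\label{system}
v\cdot\nabla_zf^\pm+\partial_\theta(\kappa^\pm f^\pm)=\nu^\pm,\qquad\nu^\pm=\mathcal R_\#(\kappa^\mp f^\mp),\qquad\text{in }U\times\Sp.
\end{equation}
Along a sequence $\tau\to0$ we have $\tr B^\pm_\tau\to2$ in $L^1_{loc}(|\kappa^\pm|f^\pm)$.
\end{Lemma}

\begin{proof}
By~\eqref{kinetic}, the Hahn--Banach theorem and disintegration,
\begin{equation}\label{Dz}
-\int v\cdot\nabla_z\psi\dd f^\pm=\int\langle D^\pm_z,\psi(z,\cdot)\rangle\dd|G|(z),
\end{equation}
with a bounded weakly-$*$ measurable family $D^\pm_z\in C^1(\Sp)^*$. Since $f^\pm$ is even, $D^\pm_z$ annihilates even functions. Taking $\psi=\phi(z)\cdot v$ gives $\langle D_z^\pm,v\rangle=g(z)$, where $G=g|G|$ and $|g|=1$. In particular $D^\pm_z\neq0$.

Choose a sequence $\tau\to0$ along which $B^\pm_\tau\to\bar B^\pm$ weakly-$*$ in $L^\infty(|G|)$. Take $\psi=\phi(z,v)B^\pm_\tau v\cdot v$ in~\eqref{Dz}. By~\eqref{kernel} and~\eqref{slackf}, the left-hand side is $O(\tau^{1/4})$. Hence $(\bar B^\pm v\cdot v)D^\pm_z=0$ for $|G|$-a.e.\ $z$, and so both $\bar B^+$ and $\bar B^-$ are singular. They are nonnegative with sum $2I$. Thus there is a measurable orthonormal frame $v^+(z)$, $v^-(z)$ such that
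\[
\bar B^\pm=2\,v^\mp\otimes v^\mp,\qquad\spt D^\pm_z\subset\{v^\pm,-v^\pm\}.
\]
An odd distribution of order at most one with this support is determined by its action on $v$. We find
\[
\langle D^\pm_z,\chi\rangle=\frac12\sum_{v\in\{v^\pm,-v^\pm\}}\big((g\cdot v)\chi(v)+(g\cdot Jv)\partial_\theta\chi(v)\big).
\]
Therefore $v\cdot\nabla_zf^\pm+\partial_\theta\lambda^\pm=\nu^\pm$, where
\[
\nu^\pm=\frac{|G|}2\otimes\sum_{v\in\{v^\pm,-v^\pm\}}(g\cdot v)\delta_v,\qquad
\lambda^\pm=\frac{|G|}2\otimes\sum_{v\in\{v^\pm,-v^\pm\}}(g\cdot Jv)\delta_v .
\]
These measures are odd, and $\nu^\pm=\mathcal R_\#\lambda^\mp$.

Next take $\psi=\phi(z,v)B^\pm_\tau v\cdot Jv$ in~\eqref{Dz}, with $\phi$ supported in $N\times\Sp$. On $\spt D^\pm_z$ the function $\bar B^\pm v\cdot Jv$ vanishes and has $\theta$-derivative $2$. So the right-hand side tends to $2\int\phi\dd\lambda^\pm$. By~\eqref{kernel} and~\eqref{slackf}, the left-hand side is bounded by $o(1)+C(N)\|\phi\|_{L^2(f^\pm)}$. Hence $\lambda^\pm=\kappa^\pm f^\pm$ with $\kappa^\pm\in L^2_{loc}(f^\pm)$.

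Finally, $\tr B^+_\tau-2=B^+_\tau v^+\cdot v^+-B^-_\tau v^-\cdot v^-$. Both terms are nonnegative and tend weakly to zero, so they tend to zero in $L^1_{loc}(|G|)$. This gives the last assertion.
\end{proof}

\subsection{Decomposition into lines}\label{Sdec}
By~\eqref{system}, the vector measure $T^\pm=(v,\kappa^\pm)f^\pm$ on $U\times\Sp$ has divergence $\nu^\pm$. Let
\[
V=\{z\colon\min(\dist(z,K),(1+|z|)^{-1})>\delta\},\qquad d(z)=\dist(z,\partial V).
\]
For a.e.\ $\delta>0$, slicing shows that the restriction of $T^\pm$ to $V\times\Sp\subset\R^4$ has as divergence a finite measure. It is the sum of $\nu^\pm|_{V\times\Sp}$ and a measure on $\partial V\times\Sp$. We fix such a $\delta$ and apply Lemma~\ref{smirnov}.

Almost every resulting curve is tangent to the field $(v,\kappa^\pm)$. It is thus the lift $(\gamma,\gamma')$ of a planar arc in $\overline V$ with curvature $\kappa^\pm(\gamma,\gamma')$. We obtain finite measures $\Pi^\pm_V$ on such arcs with
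\begin{equation}\label{super}
\int_{V\times\Sp}\psi\dd f^\pm=\iint_0^{L}\psi(\gamma,\gamma')\dd s\dd\Pi_V^\pm(\gamma)\qquad\text{for Borel }\psi\ge0 .
\end{equation}
In particular, almost all of these arcs are of class $W^{2,2}$. Let $\Xi^\pm\le\Pi^\pm_V$ be the part of the measure $\Pi_1$ of Lemma~\ref{smirnov} carried by the arcs that start in $V$. Under $\Xi^\pm$, the initial data $(\gamma(0),\gamma'(0))$ have the distribution $(\nu^\pm)_+|_{V\times\Sp}$. The final data that lie in $V\times\Sp$ have a distribution bounded by $(\nu^\pm)_-$.

\begin{Lemma}\label{lines}
$\Pi^+_V$-a.e.\ arc is a tension line, and $\Pi_V^-$-a.e.\ arc is a compression line.
\end{Lemma}

\begin{proof}
We omit the signs. By~\eqref{kernel}, \eqref{slackf}, \eqref{super} and Lemma~\ref{renorm}, there is a sequence $\tau\to0$ such that, on a.e.\ arc,
\[
\int_0^L\big(B_\tau t\cdot t+|(\nabla B_\tau)t\cdot t|+|\kappa|\,|\tr B_\tau-2|\big)\dd s\to0.
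\]
Write $\nabla w_\tau=B_\tau+\Omega_\tau J$. The symmetry of second derivatives gives $\partial_t\Omega_\tau=(\partial_tB_\tau)t\cdot n-(\partial_nB_\tau)t\cdot t$, where $\partial_t$ and $\partial_n$ are directional derivatives. Hence
\[
\frac{\rm d}{{\rm d}s}(\Omega_\tau-B_\tau t\cdot n)=-\kappa(\tr B_\tau-2B_\tau t\cdot t)-(\partial_nB_\tau)t\cdot t\to-2\kappa\quad\text{in }L^1(0,L).
\]
Since $B_\tau t\to0$ in $L^2$, it follows that $(w_\tau\circ\gamma)'-(C_\tau-2\theta)n\to0$ in $L^1$, for some constants $C_\tau$. As $w_\tau\to w$ locally uniformly, integration over a short subarc shows that $C_\tau$ converges. Thus $(w\circ\gamma)'=(C-2\theta)n$, which is the assertion.
\end{proof}

We say that $(z,v)$ is a \emph{root of curvature $k>0$} if some tension line $\zeta$, with $0$ as an interior parameter, satisfies $\zeta(0)=z$ and $\zeta''(0)=kv$. For $r>0$ let $R_r$ be the set of $(z,v)$ for which there is a tension line $\zeta$ on $[-r,r]$ with
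\[
\zeta(0)=z,\qquad\zeta'(0)=Jv,\qquad0\le\frac{\theta_\zeta(0)-\theta_\zeta(s)}s\le\frac1r\quad\text{for }s\neq0.
\]
Every root belongs to some $R_r$. Here and below, sets defined by the existence of a line are analytic, hence measurable.

We have $(\nu^-)_+=\mathcal R_\#((\kappa^+)_+f^+)$. By~\eqref{super} and Lebesgue's differentiation theorem, $\Xi^-$-a.e.\ arc $\eta$ therefore starts at a root of curvature
\[
k(\eta)=\kappa^+(\eta(0),-J\eta'(0))>0.
\]
Since $\nu^-$ is odd, a.e.\ $\eta$ either ends on $\partial V$ or is such that $(\eta(L),-\eta'(L))$ is a root. In the second case we say that $\eta$ \emph{ends in} $R_r$ if this root belongs to $R_r$. The same statements hold with tension and compression exchanged.

We write $\eta_j\to\eta$ if the lengths converge and the arcs, rescaled to $[0,1]$, converge in $W^{2,2}$. A sequence of compression lines $\eta_j\to\eta$ is called a \emph{sequence of neighbours} of $\eta$, with curvature $k>0$, if there is a tension line $\zeta$, with $0$ as an interior parameter, such that
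\[
\zeta(0)=\eta(0),\qquad\zeta''(0)=k\eta'(0),\qquad\eta_j(0)=\zeta(s_j),\qquad0\ne s_j\to0.
\]

\begin{Lemma}\label{neigh}
Let $\mathcal A$ be a measurable set of compression lines. Then $\Xi^-$-a.e.\ $\eta\in\mathcal A$ has a sequence of neighbours in $\mathcal A$ with curvature $k(\eta)$.
\end{Lemma}

\begin{proof}
By inner regularity we may assume that $\mathcal A$ is compact. Let $\mathcal N_i$ be a countable base of closed neighbourhoods in the space of arcs. Let $X_i$ be the compact set of initial points of arcs in $\mathcal A\cap\mathcal N_i$. For each arc $\zeta$, only countably many parameters are isolated points of one of the sets $\zeta^{-1}(X_i)$. By~\eqref{super}, for a.e.\ $\eta$ the tension line through its root can therefore be chosen so that the parameter of the root is not one of these. If $\eta\in\mathcal A\cap\mathcal N_i$, this parameter belongs to $\zeta^{-1}(X_i)$ and is thus an accumulation point of it. Let $\mathcal N_i$ shrink to $\eta$.
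\end{proof}

\subsection{Comparison of neighbouring lines}
On a compression line, $(w^-\circ\gamma)'=\omega n$, and $\alpha=\omega+2\theta$ is constant. Consider two compression lines that are graphs $y=Y(x)$ and $y=\tilde Y(x)$, oriented by increasing $x$, with $|\theta|,|\tilde\theta|\le\eps\le\frac1{10}$. On their common domain put
\begin{gather*}
a=\tilde Y-Y,\qquad b=w^-_2(x,\tilde Y)-w^-_2(x,Y),\qquad c=\tilde\alpha-\alpha,\\
m=\int_0^1\frac{{\rm d}r}{1+(Y'+ra')^2},\qquad\Lambda=b+2ma.
\end{gather*}
Where $a\ne0$, the ratio $b/a\in[0,2]$ is the quantity $E^-$ of~\eqref{defE} for the two points with abscissa $x$. Hence $1\le\Lambda/a\le4$. Since $\tilde\theta-\theta=ma'$, we have $b'=\tilde\omega-\omega=c-2ma'$. Therefore
\begin{equation}\label{ode}
\Lambda'=c+2m'a=c+q\Lambda,\qquad\int|q|\dd x\le C\eps\cdot(\text{total curvature of the two graphs}).
\end{equation}
So $\Lambda$ is almost affine with slope $c$. The next lemma determines the sign of $c$ at a root.

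\begin{Lemma}\label{sign}
For $i=0,1$ let $\eta_i$ be a compression line, given as a graph $y=Y_i(x)$, $x\ge x_i$, starting at $P_i=(x_i,y_i)$. Let $\zeta_i$ be a tension line with $P_i$ as an interior point, given as a graph $x=X_i(y)$, with $(X_i'(y)-X_i'(y_i))(y-y_i)\ge0$. Assume that all slopes are at most $\frac14$ and that the graphs extend to a distance greater than $10|P_0-P_1|$ from $P_i$, in both directions in the case of $\zeta_i$. Let $a=(Y_1-Y_0)(\max(x_0,x_1))$ and $c=\alpha_1-\alpha_0$. Then $ca\le0$, and $c=0$ if $a=0$.
\end{Lemma}

\begin{proof}
Orient $\zeta_i$ upwards, so that its angle is $\frac\pi2-\arctan X_i'$. We use Lemma~\ref{kin}(iv) at all points where two lines meet.

If $x_1\le X_0(y_1)$, then $\eta_1$ meets $\zeta_0$ at a point $Q=(x_Q,y_Q)$. The slope bounds give $|a-(y_Q-y_0)|\le\frac18|y_Q-y_0|$. Both crossings are orthogonal, and $\omega-2\theta$ is constant on $\zeta_0$. So $c$ is four times the increment of the angle of $\zeta_0$ from $P_0$ to $Q$, and the claim follows. The case $x_0\le X_1(y_0)$ is symmetric.

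In the remaining case $|x_1-x_0|<\frac14|y_1-y_0|$. We may assume that $y_0<y_1$, and then $a>0$. The function $X_1-X_0$ is negative at $y_0$ and positive at $y_1$. Hence $\zeta_0$ and $\zeta_1$ meet at an intermediate point $Q$ where $X_1'\ge X_0'$. Consider the increment $\vartheta_0$ of the angle along $\zeta_0$ from $P_0$ to $Q$, the jump $\vartheta$ from $\zeta_0$ to $\zeta_1$ at $Q$, and the increment $\vartheta_1$ along $\zeta_1$ from $Q$ to $P_1$. All three are nonpositive, and $c=4\vartheta_0+2\vartheta+4\vartheta_1\le0$.
\end{proof}

\begin{Lemma}\label{focus}
Let $\eta_j$ be a sequence of neighbours, with curvature $k$, of a compression line $\eta$ of length $L$. Assume that $kL>1$, or that $\eta$ and all $\eta_j$ end in the same set $R_r$. Then $kL\ge1$. For large $j$ we have $\alpha_j\ne\alpha$, and $\eta_j$ meets $\eta$ at interior parameters of both arcs, which tend to $1/k$.
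\end{Lemma}

\begin{proof}
Fix $\eps>0$, and cut $\eta$ into finitely many pieces of total curvature at most $\eps/2$. On each piece use coordinates whose $x$-axis is tangent to $\eta$ at the beginning of the piece. For large $j$ we compare the piece with the corresponding part of $\eta_j$, as in~\eqref{ode}. In the first and the last piece we restrict to the abscissas at which both arcs are defined. Below, $o(1)$ refers to $j\to\infty$.

\emph{The initial value.} Orient $\zeta$ upwards in the first coordinates, so that $\theta_\zeta'(0)=-k$. By Lemma~\ref{kin}(iv),
\[
c=4(\theta_\zeta(s_j)-\theta_\zeta(0))=-4ks_j(1+o(1)).
\]
At the first common abscissa we have $a=s_j(1+o(1))$ and $m=1+o(1)$. Also $b/a=2+o(1)$, by Lemma~\ref{kin}(i) and~(ii) applied to the chord of $\zeta$ from $\zeta(0)$ to $\zeta(s_j)$. So the initial value $\Lambda_0$ is nonzero and $c/\Lambda_0=-k+o(1)$. As $c\to0$, we also have $\omega_j\to\omega$ uniformly.

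\emph{Change of coordinates.} Let $P$ be the common point of two consecutive pieces, and let $\phi$ be the angle between their $x$-axes. Let $Q^{\rm old}$ and $Q^{\rm new}$ be the points of $\eta_j$ with the same abscissa as $P$ in the two systems, and write $a=a^{\rm new}$, $b=b^{\rm new}$ for the values at $P$. Then $a^{\rm old}=a/\cos\phi+o(a)$, $m^{\rm old}=\cos^2\phi+o(1)$ and $m^{\rm new}=1+o(1)$. Put
\[
W(Q)=w^-(Q)-w^-(P)-\omega(P)J(Q-P).
\]
Lemma~\ref{kin}(iii) gives $W(Q^{\rm new})=bn+o(a)$, where $n$ is the normal of $\eta$ at $P$. Integrating along $\eta_j$ gives $W(Q^{\rm old})=W(Q^{\rm new})+o(a)$. Hence $b^{\rm old}=b\cos\phi+o(a)$, and
\[
\Lambda^{\rm old}=(\cos\phi+o(1))\Lambda^{\rm new}.
\]
In particular, the sign of $\Lambda$ does not change at $P$.

\emph{Conclusion.} The sum of the squares of the angles $\phi$ is $O(\eps)$, and so is the sum of the integrals of $|q|$ in~\eqref{ode}. Here the constants depend only on $\eta$ and $k$. Solving~\eqref{ode} piece by piece, we find that at the point $\eta(s)$
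\begin{equation}\label{affine}
\Lambda/\Lambda_0=1-ks+O(\eps)+o(1),
\end{equation}
uniformly in $s$. If $kL>1$ and $\eps$ is small, then $\Lambda$ changes sign. If the lines end in $R_r$, we apply Lemma~\ref{sign} to the reversed arcs, in the last coordinates rotated by $\pi$. This preserves $c$ and reverses the sign of $a$. Since $c\neq0$, we get $ca>0$ at the last common abscissa, whereas $ca<0$ at the first. So again $\Lambda$ changes sign.

At a zero of $\Lambda$ the two arcs meet, and~\eqref{affine} gives $ks=1+O(\eps)+o(1)$ there. Since $\eps$ is arbitrary, the lemma follows.
\end{proof}

We now show that such a meeting cannot occur, provided the lines attached to $\eta$ and $\eta_j$ are not too short. Fix a small absolute constant $\eps_0\le\frac1{10}$. Let $\ell(z,v)$ be the supremum of the lengths of tension lines that start at $z$ with tangent $v$ and have total curvature at most $\eps_0$, and let $\ell(z,v)=0$ if there are none. Along a compression line $\eta$, at points where $\kappa\neq0$, write $\ell=\ell(\eta,\eta''/|\eta''|)$.

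\begin{Lemma}\label{nofocus}
Let $\eta_j$ be a sequence of neighbours of $\eta$, with $\alpha_j\neq\alpha$. Suppose that $\eta_j$ meets $\eta$ at interior parameters that tend to a common limit. Then the integrals
\begin{equation}\label{equi}
\int_{\{\kappa\ne0,\ \ell\le h\}}\frac{|\kappa|}{\ell}\dd s,
\end{equation}
taken over the parts of $\eta$ and $\eta_j$ before the meeting point, do not tend to zero uniformly in $j$ as $h\to0$.
\end{Lemma}

\begin{proof}
Assume that they do. Put the origin at the meeting point and the $x$-axis along the tangent of $\eta$, and compare $\eta$ with $\eta_j$ as in~\eqref{ode}. Since $\Lambda(0)=0$, we have
\begin{equation}\label{lin}
C^{-1}|cx|\le|a(x)|\le C|cx|
\end{equation}
as long as both angles stay below $\eps_0$, with $C$ independent of $j$. After a reflection we may assume that $a>0$ for $x<0$. By Lemma~\ref{kin}(iv), $b'(0)=\omega_j-\omega=0$. Hence $b/a\to0$ as $x\to0$.

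Follow both arcs backwards. Let $(x_1,0)$ be the maximal interval on which both are defined, $|\theta|,|\theta_j|<\eps_0$ and $b/a<1$. On it $\theta_j-\theta=o(1)$ and $\bar a:=\max a=o(1)$, because $\eta_j\to\eta$.

Consider a point $P$ over this interval at which one of the arcs bends towards the other; that is, $\kappa>0$ if $P$ is on $\eta$, and $\kappa_j<0$ if $P$ is on $\eta_j$. We claim that $\ell\le a$ at $P$. Otherwise a tension line of length $a$ and total curvature at most $\eps_0$ starts at $P$, and ends within $2\eps_0a$ of the point of the other arc with the same abscissa. Lemma~\ref{kin}(i) and~(ii) then give $b/a\ge2-C\sqrt{\eps_0}>1$, which is false. Integrating over the interval, we obtain
\[
\beta:=\int\kappa_+\dd s+\int(\kappa_j)_-\dd s\le\bar a\cdot\big(\text{the integrals~\eqref{equi} with }h=\bar a\big)=o(\bar a).
\]
Since $\omega'=-2\kappa$ on compression lines and $b'(0)=0$, we have $b'\ge-2\beta$ on $(x_1,0)$. Together with~\eqref{lin}, this gives
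\begin{equation}\label{bsmall}
b(x_1)\le2\beta|x_1|=o(a(x_1)).
\end{equation}
Moreover $\theta\ge-\beta$ and $\theta_j\le\beta+o(1)$ on the interval. Since $\theta_j-\theta=o(1)$, both angles are $o(1)$.

Thus neither the bound on the angles nor the bound on $b/a$ is reached at $x_1$. So $x_1$ is the abscissa of the initial point of one of the arcs. The two initial points are joined by an arc of $\zeta$ whose direction is vertical up to $o(1)$. By Lemma~\ref{kin}(i) and~(ii), $b(x_1)/a(x_1)\to2$. This contradicts~\eqref{bsmall}.
\end{proof}

\subsection{The curvature bound}
We prove that
\begin{equation}\label{bound}
|\kappa^\pm(z,v)|\le1/d(z)\qquad\text{for }f^\pm\text{-a.e. }(z,v)\in V\times\Sp.
\end{equation}

\emph{Step 1: lines are not too short.} Apply Lemmas~\ref{neigh} and~\ref{focus} to the set of compression lines that end in $R_r$, for $r=1,\frac12,\frac13,\dots$. We find that $\Xi^-$-a.e.\ line that ends in $V$ has $k(\eta)L\ge1$. A line that ends on $\partial V$ has $L\ge d(\eta(0))$. The same argument applies to $\Xi^+$. Hence
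\begin{equation}\label{length}
\frac{d(\gamma(0))}{L(\gamma)}\le1+d(\gamma(0))\,k(\gamma)\qquad\text{for }\Xi^\pm\text{-a.e. }\gamma.
\end{equation}

\emph{Step 2: integrability of $|\kappa|/\ell$.} By the Cauchy--Schwarz inequality, every tension line $\zeta$ satisfies
\[
\frac1{\ell(\zeta(0),\zeta'(0))}\le\frac1{L(\zeta)}+\frac1{\eps_0^2}\int_0^{L}\kappa^2\dd s.
\]
We have $(\nu^+)_+=\mathcal R_\#((\kappa^-)_+f^-)$, and $\kappa^-$ is odd. So~\eqref{super} and~\eqref{length} give
\begin{align*}
\iint_{\{\kappa\neq0\}} d(\eta)\frac{|\kappa|}{\ell}\dd s\dd\Xi^-(\eta)
&\le2\int\frac{d(\zeta(0))}{\ell(\zeta(0),\zeta'(0))}\dd\Xi^+(\zeta)\\
&\le C\int\Big(1+k(\zeta)+\int_0^L\kappa^2\dd s\Big)\dd\Xi^+(\zeta)\\
&\le C\int_{V\times\Sp}\big(|\kappa^-|+|\kappa^-|^2\big)\dd f^-+C\int_{V\times\Sp}|\kappa^+|^2\dd f^+.
\end{align*}
This is finite by Lemma~\ref{renorm}. Consequently, for $\Xi^-$-a.e.\ $\eta$,
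\begin{equation}\label{tail}
\int_{\{\kappa\ne0,\ \ell\le h\}}d(\eta)\frac{|\kappa|}\ell\dd s\to0\qquad\text{as }h\to0.
\end{equation}

\emph{Step 3.} Suppose that $k(\eta)\,d(\eta(0))>1$ on a set of positive $\Xi^-$-measure. By Egorov's theorem there is a subset $\mathcal A$ of positive measure on which~\eqref{tail} holds uniformly. We may also assume that all lines of $\mathcal A$ end on $\partial V$, in which case $kL>1$, or that all end in the same $R_r$.

By Lemma~\ref{neigh}, some $\eta\in\mathcal A$ has a sequence of neighbours in $\mathcal A$ with curvature $k=k(\eta)$. By Lemma~\ref{focus}, they meet $\eta$ at parameters tending to $1/k<d(\eta(0))$. Up to the meeting point, $d$ is therefore bounded below along these arcs. So the integrals~\eqref{equi} tend to zero uniformly, contrary to Lemma~\ref{nofocus}.

Thus $k(\eta)\,d(\eta(0))\le1$ for $\Xi^-$-a.e.\ $\eta$. The initial data have the distribution $\mathcal R_\#((\kappa^+)_+f^+)$, so $\kappa^+\le1/d$ holds $f^+$-a.e.\ in $V\times\Sp$. As $\kappa^+$ is odd and $f^+$ is even, this proves~\eqref{bound} for the upper sign. The lower sign follows by symmetry.

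\subsection{Construction of the truss}
Letting $\delta\to0$ in the definition of $V$, we obtain $|\kappa^\pm|\le1/\dist(z,K)$ for $f^\pm$-a.e.\ point of $U\times\Sp$. Let $(\varphi_i)$ be a locally finite smooth partition of unity in $U$, with compact supports. Each $\varphi_iT^\pm$ has as divergence a finite measure. As in Subsection~\ref{Sdec}, Lemma~\ref{smirnov} represents $\varphi_if^\pm$ by a finite measure $\Pi_i^\pm$ on arcs in $\spt\varphi_i$ with curvature $\kappa^\pm(\gamma,\gamma')$. These arcs satisfy~\eqref{curv}, so they belong to $\Gamma$. The proof of Lemma~\ref{lines} shows that they are tension lines and compression lines, respectively. Hence $\Pi^\pm=\sum_i\Pi^\pm_i$ represents the restriction of $\sigma^\pm$ to $U$.

Finally, let $\mathcal H^1(K)=0$. Each row of $\sigma$ is a finite measure whose divergence is a finite measure. By Lemma~\ref{smirnov} it does not charge $K$. So the restrictions of $\sigma^\pm$ to $U$ still form an admissible pair. The truss $(\Pi^+,\Pi^-)$ therefore carries $F$, and its volume is at most $M(F)$. This completes the proof of Theorem~\ref{T1}.\qed

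\appendix

\section{Tools}\label{AppA}

Korn's inequality in $L^4$, Morrey's embedding and scaling give the following. If $|e(w)|\le2$ a.e.\ in $\R^2$, then $w$ is continuous, and for each disc of radius $R$ there is a rigid motion $\varrho$ such that
\begin{equation}\label{korn}
|(w-\varrho)(P)-(w-\varrho)(Q)|\le CR^{1/2}|P-Q|^{1/2}\qquad\text{for $P,Q$ in the disc}.
\end{equation}
Comparing the rigid motions on concentric dyadic discs, we see that $w$ grows at most quadratically.

\begin{Lemma}[Smirnov \cite{Sm}]\label{smirnov}
Let $T$ be a finite $\R^N$-valued measure on $\R^N$ whose divergence is a finite measure. Then there are finite measures $\Pi_0$ and $\Pi_1$ on unit-speed Lipschitz curves of finite length such that, with $\Pi=\Pi_0+\Pi_1$,
\[
T=\int\gamma_\#(\gamma'\dd s)\dd\Pi(\gamma),\qquad|T|=\int\gamma_\#({\rm d}s)\dd\Pi(\gamma).
\]
Under $\Pi_1$, the initial points have the distribution $(\diver T)_+$ and the final points have the distribution $(\diver T)_-$.
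\end{Lemma}

The two identities imply that $\gamma'={\rm d}T/{\rm d}|T|$ a.e.\ along $\Pi$-a.e.\ curve.

For $P\ne Q$ define
\begin{equation}\label{defE}
E^\pm(P,Q)=\frac{(w^\pm(Q)-w^\pm(P))\cdot(Q-P)}{|Q-P|^2}.
\end{equation}
By mollification, $0\le E^\pm\le2$. Also $E^++E^-=2$.

\begin{Lemma}\label{kin}
The following statements hold, as do those obtained by exchanging tension and compression.
\begin{enumerate}
\item[(i)] If $|Q-Q'|\le\eps|Q-P|$ with $\eps\le\frac12$, then $|E^\pm(P,Q)-E^\pm(P,Q')|\le C\sqrt\eps$.
\item[(ii)] If $P$ and $Q$ are joined by a tension line of total curvature $\eps\le\frac12$, then $E^-(P,Q)\ge2-C\eps$.
\item[(iii)] If $P$ is an interior point of a tension line, with normal $n$ and rotation $\omega$ there, then
\[
w^+(P+z)=w^+(P)-\omega Jz+\lambda(z)(z\cdot n)n+o(|z|),\qquad0\le\lambda(z)\le2.
\]
\item[(iv)] If a tension or compression line meets a tension line at an interior point of the latter, then their values of $\omega$ agree there. Lines of different types meet orthogonally at such a point.
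\end{enumerate}
\end{Lemma}

\begin{proof}
Subtracting a rigid motion from $w^\pm$ does not change $E^\pm$. So (i) follows from~\eqref{korn}. For (ii), integrate $(w^+\circ\gamma)'=-\omega n$ and use $|\omega-\omega(P)|\le2\eps$ to get $E^+(P,Q)\le C\eps$.

For (iii), let $W^r(z)=r^{-1}(w^+(P+rz)-w^+(P))+\omega Jz$. These fields have strain between $0$ and $2I$, and they tend to zero along the rescaled line. By~\eqref{korn} they are locally uniformly precompact as $r\to0$. Any limit $W$ is monotone and vanishes on $\R t$. Thus $W(z)\cdot(z-st)\ge0$ for all $s\in\R$, and so $W\cdot t=0$. It follows that $e(W)t\cdot t=0$, and then $e(W)t=0$ because $e(W)\ge0$. Hence $W=h(z\cdot n)n$ with $h(0)=0$ and $0\le h'\le2$. This proves (iii).

For (iv), let the other line have tangent $\tilde t$ and rotation $\tilde\omega$ at $P$. Differentiating $w^+$ along it and using (iii), we obtain
\[
(1\mp1)\tilde t-(\tilde\omega-\omega)J\tilde t=\lambda(\tilde t\cdot n)n\qquad\text{for some }\lambda\in[0,2],
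\]
with the upper sign for a tension line. Scalar multiplication by $\tilde t$ gives $\lambda(\tilde t\cdot n)^2=1\mp1$. For a tension line the right-hand side of the display therefore vanishes. For a compression line we get $\lambda=2$, and $\tilde t$ is parallel to $n$. In both cases $\tilde\omega=\omega$.
\end{proof}

\section{The proof of Lemma~\ref{dual}}\label{AppB}

By~\eqref{D2} and~\eqref{korn}, the number
\[
M^*=\sup\{\langle F,\phi\rangle\colon\phi\in C_c^\infty(\R^2;\R^2),\ |e(\phi)|\le1\}
\]
is finite. Clearly $M^*\le M(F)$. The functional $e(\phi)\mapsto\langle F,\phi\rangle$ extends, with norm $M^*$, to $C_0(\R^2;\R^{2\times2}_{sym})$. The dual of the operator norm is the sum of the moduli of the eigenvalues. The positive and negative parts of the representing measure thus form an admissible pair of cost $M^*$. Hence $M^*=M(F)$ and this pair is optimal.

Let $\phi^j$ be a maximizing sequence. By~\eqref{korn}, after subtracting rigid motions and passing to a subsequence, it converges locally uniformly to a field $u$ with $|e(u)|\le1$ and $\langle F,u\rangle=M(F)$. The strains converge weakly-$*$ in $L^\infty$, so $e(\phi^j_\tau)\to e(u_\tau)$ pointwise and boundedly. From $\Delta\phi^j_\tau=2\diver e(\phi^j_\tau)-\nabla\tr e(\phi^j_\tau)$ we get $|\Delta\phi^j_\tau|\le C\tau^{-1/2}$, and hence $|\phi^j_\tau-\phi^j|\le C\sqrt\tau$. The fields $\phi^j_\tau$ are rapidly decreasing and may be used in~\eqref{equil}. For every admissible pair we conclude that
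\[
\int e(u_\tau):\dd\sigma=\lim_{j\to\infty}\langle F,\phi^j_\tau\rangle\ge M(F)-C\sqrt\tau.
\]
This is~\eqref{almost}.\qed

\end{document}
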